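\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\reg}{{\rm reg}}

\title{Gromov-Witten pseudocycles from symplectic hypersurfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
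Cieliebak and Mohnke showed that holomorphic spheres, marked by their
intersections with a symplectic hypersurface of high degree, define a
rational pseudocycle that is independent of all choices. We give a short
proof. Two hypersurfaces are compared directly, with no approximately
holomorphic geometry and without making both holomorphic at the same time.
\end{abstract}

\tableofcontents

\section{Introduction}

The points where a holomorphic sphere meets a symplectic hypersurface of
high degree stabilize its domain, and the almost complex structure can be
made to depend on them. Cieliebak and Mohnke~\cite{CM} proved that this
defines genus zero Gromov-Witten invariants of every closed symplectic
manifold with integral symplectic class. We give a simpler proof of their
three main theorems.

The most demanding of the three is independence of the hypersurface.
In~\cite{CM} it rests on Auroux's asymptotic uniqueness
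theorem~\cite{Aur}, on a refinement of Donaldson's construction~\cite{Do}
that makes a new hypersurface quantitatively transverse to a given one, and
on a second development of the theory for two hypersurfaces. Woodward and
Xu~\cite{WX} filled a gap in this argument that was found by Sheridan. The
method has been extended to higher genus in~\cite{Ge,IP2}. The proofs of
independence known to us all pass through a pair of simultaneously
holomorphic hypersurfaces.

Our proof needs none of these ingredients. We join the two perturbations by
a path, and along the path we rigidify each sphere by its {\em frames}.
These are the parametrizations that put it in an $L^2$-slice through one of
finitely many fixed spheres. Frames survive bubbling because Gromov
convergence implies $L^2$-convergence on each component. Independence then
comes down to counting the ends of finitely many weighted arcs.

The first two theorems also become shorter. Tangencies of all orders are
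handled by dividing the linearized operator by a holomorphic section. One
dimension formula covers all strata, so ghost trees never have to be
collapsed. Coherent almost complex structures are given by an explicit
formula, and coherence plays no role in the dimension counts.
\medskip

We turn to the statements. Let $(X^{2n},\om)$ be closed and symplectic with
$[\om]\in H^2(X;\Z)$. Fix any constants $0<\theta_3\le\theta_1<1$. Let $J$
be a compatible almost complex structure, and take norms in the metric
$\om(\cdot,J\cdot)$. Choose a closed $2$-form $\rho$ representing
$c_1=c_1(TX)$ and put
$$
   D_*:=\frac{1+\theta_1}{1-\theta_1}\,\|\rho\|.
$$
Let $Y\subset X$ be a closed oriented submanifold of codimension two,
Poincar\'e dual to $D[\om]$. Its K\"ahler angle $\theta$ is defined by
$\om^{n-1}|_Y=(n-1)!\cos\theta\,{\rm vol}_Y$. We call $(J,Y)$ a
{\em Donaldson pair} if $\theta<\theta_3$ everywhere and $D>D_*+n$. This
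includes the pairs of~\cite{CM}, where $D\ge2(D_*+n)$ is required.

Let $\JJ(X,Y;J,\theta_1)$ be the space of $\om$-tamed almost complex
structures $K$ that preserve $TY$ and satisfy $\|K-J\|<\theta_1$. For
$\ell\ge3$, let $\JJ_{\ell+1}(X,Y;J,\theta_1)$ consist of the smooth
coherent maps (Section~\ref{sec:coh}) from the Deligne-Mumford space
$\bar\MM_{\ell+1}$ to $\JJ(X,Y;J,\theta_1)$ whose values along $Y$ do not
depend on the point of $\bar\MM_{\ell+1}$.

For $A\in H_2(X;\Z)$ with $D\om(A)=\ell$ and a $(k+\ell)$-labelled tree
$T$, consider the stable $K$-holomorphic maps of class $A$, modelled on
$T$, that send the last $\ell$ marked points to $Y$. Let $\MM_T(A,K;Y)$ be
the moduli space of those in which no ghost tree carries more than one of
these $\ell$ points. For the tree with one vertex we write
$\MM_{k+\ell}(A,K;Y)$. Put
$$
   d:=n-3+k+c_1(A).
$$

\begin{thm}\label{thm:moduli}
For each Donaldson pair $(J,Y)$ and each $\ell\ge3$ there is a nonempty set
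$\JJ^\reg_{\ell+1}\subset\JJ_{\ell+1}(X,Y;J,\theta_1)$ with the following
property. If $K\in\JJ^\reg_{\ell+1}$, $D\om(A)=\ell$, $k\ge0$, and $T$ has
$e$ edges, then $\MM_T(A,K;Y)$ is a smooth manifold of dimension $2(d-e)$.
\end{thm}

A set has {\em dimension at most $m$} if it lies in a smooth image of a
manifold of dimension at most $m$. A smooth map from an oriented
$m$-manifold to a closed manifold is a {\em pseudocycle} if its limits
along sequences with no convergent subsequence form a set of dimension at
most $m-2$. Cobordisms are defined in the same way, one dimension higher.

\begin{thm}\label{thm:pseudo}
For $K\in\JJ^\reg_{\ell+1}$ and $k\ge1$, evaluation at the first $k$ marked
points is a $2d$-dimensional pseudocycle
$\ev^k:\MM_{k+\ell}(A,K;Y)\to X^k$.
\end{thm}

{\em Rational cobordism} is the equivalence relation on positive rational
multiples of pseudocycles generated by cobordism and by identifying
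$f\circ\phi$ with $rf$ when $\phi$ is an $r$-sheeted covering.

\begin{thm}\label{thm:indep}
The rational cobordism class of $\frac1{\ell!}\ev^k$ is the same for all
Donaldson pairs $(J,Y)$ and all $K\in\JJ^\reg_{\ell+1}$.
\end{thm}

The Gromov-Witten invariants are the intersection numbers of
$\frac1{\ell!}\ev^k$ with cycles in $X^k$.

\begin{remark}
We use the basic theory of holomorphic spheres from~\cite{MS}, without
gluing, and two topological theorems of Thom and Zinger that are recalled
in Section~\ref{sec:indep}. No result of~\cite{CM} is used. Donaldson's
theorem is needed only to know that Donaldson pairs exist.
\end{remark}

\begin{remark}
The moduli spaces and the overall plan for Theorems~\ref{thm:moduli}
and~\ref{thm:pseudo} are those of~\cite{CM}. So is the dimension argument
in Section~\ref{sec:hyp}, which is credited there to Auroux. Stratifying by
contact orders is standard in relative Gromov-Witten theory~\cite{IP1}. Jet
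transversality was proved in~\cite{CM,Oh,Zh}, and twisting a Cauchy-Riemann
operator by a divisor is a known device, cf.~\cite{IS,FT}.

Our path is perturbed in a multivalued way. This idea comes
from~\cite{FO,LT}, and the weighted count of ends follows~\cite{CMS}.
Siebert~\cite{Si} rigidifies spheres by integral conditions, and Chen, Li
and Wang~\cite{CLW} construct slices and invariant cutoff functions near
smooth spheres. What we add is the use of $L^2$-slices, one component at a
time, to compare two hypersurfaces by dimension counts alone. The
pseudocycles themselves involve no multivalued perturbations.
\end{remark}

\section{Nodal maps}\label{sec:nodal}

{\bf Almost complex structures. }
Let $\JJ$ be the space of tamed almost complex structures. The map
$K\mapsto(K+J)^{-1}(K-J)$ identifies $\JJ$ with the convex set of
$J$-antilinear endomorphisms of $TX$ of norm less than one (S\'evennec,
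see~\cite{Aud}). We form sums and segments in this chart. A
{\em perturbation} is a smooth $J$-antilinear endomorphism, possibly
depending on parameters.

A map $u:S^2\to X$ is holomorphic for a domain-dependent structure
$K:S^2\to\JJ$ if
$$
   \pb_Ku:=\tfrac12\bigl(du+K(z,u)\circ du\circ j\bigr)=0 .
$$
Its area $\om(u)$ is a positive integer unless $u$ is constant. We use the
similarity principle~\cite[Theorem~2.3.5]{MS}: in a coordinate $z=s+it$, a
solution of $|\p_s\xi+K\p_t\xi|\le{\rm const}\,|\xi|$ is locally a
holomorphic function multiplied by a continuous invertible matrix. Applied
to $\p_su$, it shows that a nonconstant $u$ has finitely many critical
points.

A variation $\dot K$ changes $\pb_Ku$ by $\frac12\dot K\circ du\circ j$,
and this takes every antilinear value at points where $du\ne0$. Hence:
\begin{itemize}
\item[(V)] Every smooth $(0,1)$-form with values in $u^*TX$, supported away
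from the critical points, is produced by a variation of $K$. The variation
can be supported arbitrarily near the graph of $u$ over the support of the
form.
\end{itemize}

{\bf Stable maps. }
Let $\Sigma$ be a tree of spheres $S_\alpha$ with distinct marked points
$x_1,\dots,x_k,y_1,\dots,y_\ell$ away from the nodes. Marked points and
nodes are called {\em special}. For a map $u:\Sigma\to X$ we write
$u_\alpha=u|_{S_\alpha}$. A {\em ghost} is a component on which $u$ is
constant, and a {\em ghost tree} is a maximal connected union of ghosts.
The map is {\em stable} if every ghost has at least three special points.
We call it {\em smooth} if $\Sigma=S^2$ and {\em nodal} otherwise.

Sending $z$ to the stabilization of $(\Sigma,z,y_1,\dots,y_\ell)$ defines a
holomorphic map $\zeta:\Sigma\to\bar\MM_{\ell+1}$. It is constant on the
components that collapse when $(\Sigma,y_1,\dots,y_\ell)$ is stabilized.
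For $K:\bar\MM_{\ell+1}\to\JJ$, the map $u$ is {\em $K$-holomorphic} if it
is holomorphic for $K\circ\zeta$.

{\bf Compactness. }
Let $G=PSL(2,\C)$. We need Gromov's theorem in the following form.

\begin{thm}\label{thm:Gromov}
Let $B$ be a closed K\"ahler manifold, and let $K^\nu:B\to\JJ$ converge in
$C^\infty$ to $K:B\to\JJ$. Let $\gamma^\nu:S^2\to B$ be holomorphic, and
let $u^\nu:S^2\to X$ be holomorphic for $K^\nu\circ\gamma^\nu$. Suppose
that the areas are bounded and the number of marked points is fixed. Then a
subsequence of $(\gamma^\nu,u^\nu)$ Gromov converges to a stable map
$(\gamma,u):\Sigma\to B\times X$, with $u$ holomorphic for $K\circ\gamma$.
\end{thm}

This is~\cite[Theorem~5.3.1]{MS} for the tamed structures $i\oplus K^\nu$
on $B\times X$. Convergence means in particular that there are
$\psi^\nu_\alpha\in G$ such that
$(\gamma^\nu,u^\nu)\circ\psi_\alpha^\nu\to(\gamma,u)|_{S_\alpha}$ smoothly
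away from the nodes. The connecting necks have small image, and homology
classes are preserved.

If $\gamma^\nu$ is the map $\zeta$ given by the marked points, then so is
$\gamma$. This holds because cross ratios converge, and they embed
$\bar\MM_{\ell+1}$ in a product of spheres~\cite[Appendix~D]{MS}.

\section{Coherent almost complex structures}\label{sec:coh}

Denote the marked points of a curve in $\bar\MM_{\ell+1}$ by
$z_0,\dots,z_\ell$, and let $S_0$ be the component containing $z_0$.
Projection to $S_0$ partitions $\{1,\dots,\ell\}$. Let $\MM_I$ be the locus
where this partition is $I$. As in~\cite{CM}, a map
$K:\bar\MM_{\ell+1}\to\JJ$ is {\em coherent} if
\begin{itemize}
\item[(a)] it equals one fixed structure near the locus where $S_0$ has
exactly three special points;
\item[(b)] on each $\MM_I$ it is a smooth function of the configuration of
special points on $S_0$.
\end{itemize}

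Let $\iota$ be an ordered triple of distinct indices in $\{1,\dots,\ell\}$.
Its {\em centre} is the unique component on which the three marked points
have distinct projections. Place these projections at $0,1,\infty$, and let
$w^\iota_r\in S^2$ be the projection of $z_r$, for $0\le r\le\ell$. The
$w^\iota_r$ are cross ratios, so they are smooth on $\bar\MM_{\ell+1}$.

Fix $\delta>0$ so small that $\ell$ closed discs of radius $\delta$ never
cover $S^2$. Let $\PP_\ell$ be the space of families $P=(P_\iota)$ of
perturbations depending smoothly on $(w_0,\dots,w_\ell)\in(S^2)^{\ell+1}$.
We require them to vanish along $Y$, and to vanish whenever
${\rm dist}(w_0,w_r)\le\delta$ for some $r\ge1$. For $J^*\in\JJ$ and small
$P$, set
$$
   K_P:=J^*+\sum_\iota P_\iota(w_0^\iota,\dots,w_\ell^\iota).
$$

\begin{lemma}\label{lem:coh}
The term with index $\iota$ vanishes near every curve on which $z_0$ does
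not lie on the centre of $\iota$. The map $K_P$ is coherent.
\end{lemma}

\begin{proof}
If $z_0$ is not on the centre, it lies in a subtree attached to the centre
at one node. By stability this subtree contains some $z_r$ with $r\ge1$, so
$w^\iota_0=w^\iota_r$. This proves the first claim. Thus only triples with
centre $S_0$ contribute. They are determined by $I$, and their terms depend
only on the special points of $S_0$. If $S_0$ has just three special
points, there are no such triples.
\end{proof}

\section{Intersection numbers}\label{sec:int}

Fix $E>0$. Call a domain-dependent structure {\em adapted} to $Y$ if two
conditions hold. First, its restriction to $TX|_Y$ is independent of the
domain and preserves $TY$. Second, $Y$ contains no nonconstant holomorphic
sphere of area at most $E$. In this section all maps have area in $(0,E]$,
and all structures are adapted and agree along $Y$.

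{\bf Contact orders. }
Near a point of $Y$, choose a submersion $h$ to $\C$ with zero set $Y$,
such that $dh$ is complex linear along $Y$. Then $dh\circ K-i\,dh=O(|h|)$.
So a holomorphic map $u$ satisfies
$|\pb(h\circ u)|\le{\rm const}\,|h\circ u|$. By the similarity principle, a
nonconstant sphere meets $Y$ in finitely many points. In a coordinate
centred at one of them,
\begin{equation}\label{eq:contact}
   h\circ u(z)=az^m+o(|z|^m),\qquad a\ne0,\quad m\ge1 .
\end{equation}
The {\em contact order} $m$ is the local intersection number.

{\bf Clusters. }
A {\em cluster} of a stable map $u$ is a connected component $C$ of
$u^{-1}(Y)$. It is a point or a ghost tree. Its {\em branches} are the
nonconstant components that meet it. Let $r(C)\ge1$ be their number, and
let $m(C)\ge1$ be the sum of their contact orders at $C$. For a map of
class $A$,
\begin{equation}\label{eq:total}
   \sum_Cm(C)=D\om(A)=\ell .
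\end{equation}
Since $\Sigma$ is a tree, different points of a nonconstant component never
lie in the same cluster. We call $u$ {\em balanced} if every cluster $C$
contains exactly $m(C)$ of the points $y_i$.

\begin{lemma}\label{lem:clusters}
(a) Every map in $\MM_T(A,K;Y)$ is balanced, and its clusters satisfy
$m(C)=r(C)=1$.

(b) Suppose that spheres $u^\nu$ Gromov converge to $u$. For large $\nu$,
the points of $(u^\nu)^{-1}(Y)$ fall into groups indexed by the clusters
$C$ of $u$, and the contact orders in the group of $C$ add up to $m(C)$. If
the $u^\nu$ are balanced, so is $u$.
\end{lemma}

\begin{proof}
(a) The $\ell$ points $y_i$ lie in $\ell$ different clusters. Now
apply~\eqref{eq:total}.

(b) On each branch of $C$, draw a small circle around the point where it
meets $C$. For large $\nu$, the corresponding circles in the domain of
$u^\nu$ bound a region that is mapped close to the point $u(C)$. Outside
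these regions $u^\nu$ misses $Y$. The number of zeros of $h\circ u^\nu$ in
the region, with multiplicity, is the sum of its winding numbers along the
circles. By~\eqref{eq:contact} this sum is $m(C)$ for large $\nu$. A marked
point lies in the region exactly when its limit lies in $C$.
\end{proof}

\section{Tangencies}\label{sec:tangencies}

All our transversality statements come from one linear lemma. Write
$\Omega_c(U)$ for the smooth $(0,1)$-forms with compact support in $U$.

\begin{lemma}\label{lem:jets}
Let $L$ be a real linear Cauchy-Riemann operator on a complex vector bundle
$F\to S^2$. Let $Z\subset S^2$ be finite, and let $U\subset S^2\setminus Z$
be open and nonempty.

(a) The image of $L$ and the space $\Omega_c(U)$ together span the target
of $L$.

(b) Given integers $m_p\ge0$ and vectors $v_p\in F_p$ for $p\in Z$, there
is a smooth section $\xi$ with $L\xi\in\Omega_c(U)$ and
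$\xi(z)=z^{m_p}v_p+o(|z|^{m_p})$ in a coordinate centred at each $p\in Z$.
\end{lemma}

\begin{proof}
Write $L=\pb+a$, with $a$ real linear of order zero. Let $\sigma$ be a
holomorphic section of a line bundle $\Lambda$ whose divisor is
$\sum m_p\,p$. On $F\otimes\Lambda^{-1}$ consider
$$
   L':=\sigma^{-1}L\sigma=\pb+\sigma^{-1}a\sigma .
$$
The last term is bounded, and it is smooth off $Z$. So
$L':W^{1,4}\to L^4$ is Fredholm, and so is its restriction $L'_0$ to the
sections that vanish on $Z$.

A form in $L^{4/3}$ that annihilates the image of $L'_0$ solves the adjoint
equation on the connected set $S^2\setminus Z$. If it also annihilates
$\Omega_c(U)$, it vanishes on $U$, and hence almost everywhere by unique
continuation. Therefore ${\rm im}\,L_0'+\Omega_c(U)$ is all of $L^4$.

With $\sigma=1$ this gives (a), in every Sobolev space by elliptic
regularity. In general it shows that we can prescribe the values of a
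section $\xi'$ on $Z$ and arrange $L'\xi'\in\Omega_c(U)$. Then
$\xi=\sigma\xi'$ has the required leading terms. It is smooth because
$L\xi$ is smooth.
\end{proof}

{\bf Systems. }
Let $\PP$ be a closed linear subspace of the space of perturbations
parametrized by some compact manifold, with the $C^\infty$-topology. The
unknowns of a {\em system} are finitely many nonconstant spheres $u_\alpha$
in given classes and a point $b$ of a finite-dimensional manifold. They may
be restricted to an open set. The point $b$ determines distinct special
points on each sphere. The equations are:
\begin{itemize}
\item $\pb_{K_\alpha}u_\alpha=0$, where the domain-dependent structure
$K_\alpha$ depends smoothly on $b$ and on a small $P\in\PP$;
\item the values at the special points lie in a given submanifold of a
power of $X$;
\item at some special points whose value is required to lie in $Y$, the
contact order is at least a given $m$.
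\end{itemize}
When conditions of the last kind occur, the structures are adapted and
fixed along $Y$. By~\eqref{eq:contact}, such a condition at $p$ consists of
the $m-1$ complex equations $\p_s^i(h\circ u_\alpha)(p)=0$, $1\le i<m$.

Call the system {\em flexible} if the following holds at every solution and
for every $\alpha$. There is a nonempty open set $U_\alpha$, containing no
special point, such that each form in $\Omega_c(U_\alpha)$ is the variation
of $\pb_{K_\alpha}u_\alpha$ in some direction $\dot P\in\PP$ that does not
affect the other spheres.

\begin{prop}\label{prop:generic}
Given countably many flexible systems with the same $\PP$, there are
arbitrarily small $P\in\PP$ for which all of them are cut out
transversally.

This remains true if the $K_\alpha$ also depend on finitely many smooth
functions of the maps whose differentials are continuous in the $L^2$-norm,
provided that each $U_\alpha$ has finite complement.
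\end{prop}

\begin{proof}
Put $m=1$ at special points with no contact condition, and consider the
jets
$$
   \bigl(u_\alpha(p),\ \p_s(h\circ u_\alpha)(p),\ \dots,\
   \p_s^{m-1}(h\circ u_\alpha)(p)\bigr)\in X\times\C^{m-1}.
$$
We claim that the linearization in $(\xi_\alpha,\dot P)$ of the
Cauchy-Riemann operators together with all these jets is onto. By
flexibility, $\dot P$ contributes arbitrary forms
$\eta_\alpha\in\Omega_c(U_\alpha)$. Lemma~\ref{lem:jets}(a) gives
surjectivity of the Cauchy-Riemann part.

By Lemma~\ref{lem:jets}(b), the kernel of that part contains a variation
with leading term $z^iv$ at $p$, vanishing to high order at the other
special points. It does not change the entries of order less than $i$. It
changes the entry of order $i$ by $v$ if $i=0$, and by $i!\,dh(v)$ if
$i\ge1$. So the jets are hit by a triangular system with surjective
diagonal, and the claim follows.

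Under the second hypothesis the linearization has an extra term that
factors through an $L^2$-continuous map $\mu(\xi)$ of finite rank. First
solve without that term, obtaining $(\xi,\eta)$. Sections with compact
support in the $U_\alpha$ are dense in $L^2$, so one of them, $\xi'$,
satisfies $\mu(\xi')=\mu(\xi)$. Then $(\xi-\xi',\eta+L\xi')$ has the same
jets and solves the full equation.

Now choose a dense sequence $P_i\in\PP$ and rescale it so that
$\|P_i\|_{C^i}\le1$. Parametrize perturbations as $\sum c_iP_i$, with
$(c_i)$ in the separable Banach space of absolutely summable sequences.
(This is the device of~\cite{Fl}, in the form used in~\cite{KM}.) These
perturbations are smooth and dense in $\PP$. The cokernels at fixed $P$ are
finite-dimensional, so the claim still holds with this parameter space.

Hence the universal solution space of the Cauchy-Riemann equations is a
Banach manifold. By elliptic regularity it does not depend on the Sobolev
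exponents, so the jets at the moving special points are smooth functions on
it. They define a submersion, so the remaining equations cut out a
submanifold. The Sard-Smale theorem for the projections to $(c_i)$
completes the proof.
\end{proof}

\section{Symplectic hypersurfaces}\label{sec:hyp}

\begin{prop}\label{prop:three}
For each Donaldson pair there is $J^*\in\JJ(X,Y;J,\theta_1)$ with the
following properties.

(a) There is no nonconstant $J^*$-holomorphic sphere in $Y$.

(b) Let $E>0$. If $J'\in\JJ$ agrees with $J^*$ along $Y$ and is
sufficiently $C^\infty$-close to it, then $u^{-1}(Y)$ has at least three
points for every nonconstant $J'$-holomorphic sphere $u$ of area at most
$E$.
\end{prop}

\begin{proof}
{\em Step 1: making $Y$ complex.}
Let $\pi$ and $\pi^\perp$ be the orthogonal projections onto $TY$ and its
normal bundle. Since $*\om=\om^{n-1}/(n-1)!$, an oriented orthonormal
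normal basis satisfies $\langle Je_1,e_2\rangle=\cos\theta$. So the skew
endomorphism $S:=-\pi J\pi^\perp-\pi^\perp J\pi$ has norm $\sin\theta$, and
$J+S$ preserves $TY$. Extend $S$ to a skew endomorphism over $X$ with
$\|S\|<\sin\theta_3$.

Write $J+S=J_0R$, with $J_0$ orthogonal and $R$ positive symmetric. Then
$J_0$ is skew, so it is an almost complex structure, and it preserves $TY$.
Let $v$ be a complex unit eigenvector of $J^{-1}J_0$ with eigenvalue
$e^{i\psi}$, $|\psi|\le\pi$. Then
$$
   e^{i\psi}\langle Rv,v\rangle=1+\langle J^{-1}Sv,v\rangle
$$
is at distance less than $\sin\theta_3$ from $1$. Hence $|\psi|<\theta_3$
and $\|J_0-J\|<\theta_3\le\theta_1$. In particular $J_0$ is tamed. Since
$\cos\theta>0$, it induces the given orientation on $Y$.

{\em Step 2: spheres in $Y$.}
If $\|K-J\|<\theta_1$, then $\rho(v,Kv)\le D_*\om(v,Kv)$ for all $v$. So the
class $A'$ of a nonconstant $K$-holomorphic sphere satisfies
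$c_1(A')\le D_*\om(A')$ and $\om(A')\ge1$. Therefore
\begin{equation}\label{eq:negative}
   n+c_1(A')-D\om(A')<0 .
\end{equation}
For a generic tamed structure on $Y$, the simple parametrized spheres in
$Y$ form manifolds of the expected dimension~\cite[Theorem~3.1.5]{MS}. This
dimension is $2(n-1+c_1(A')-D\om(A'))$. Take such a structure near
$J_0|_{TY}$, and extend it to $X$ by conjugating $J_0$ with a bundle
automorphism near the identity that preserves $TY$. Every nonconstant
sphere covers a simple one, so (a) follows from~\eqref{eq:negative}.

{\em Step 3: three points.}
Now use domain-independent perturbations that vanish along $Y$. Consider
the systems for one simple sphere of class $A'$, with contact orders at
$0$, or at $0$ and $\infty$, that add up to $D\om(A')$. They are flexible.
Indeed, the injective points of a simple sphere are open and
dense~\cite[Proposition~2.5.1]{MS}, and on those that are not mapped to $Y$
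the variation in (V) can be taken independent of the domain.

The expected complex dimension is the left side of~\eqref{eq:negative}. So
Proposition~\ref{prop:generic} gives a structure $J^*$ for which these
systems have no solutions. Thus every simple $J^*$-holomorphic sphere has
at least three points in $Y$, and so does every cover of one.

{\em Step 4: openness.}
If (b) fails, there are $J^\nu\to J^*$ and nonconstant $J^\nu$-holomorphic
spheres of area at most $E$ with at most two points in $Y$. By
Lemma~\ref{lem:clusters}(b), a Gromov limit has at most two clusters. By
Step~3, each of its nonconstant components meets at least three clusters.
This is a contradiction.
\end{proof}

\section{Proof of transversality}\label{sec:proof}

{\bf Types. }
The {\em type} of a balanced stable map of class $A$ records its labelled
tree, the classes of its components, and the contact orders of the branches
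of each cluster. Every cluster contains some $y_i$, so these contacts occur
at special points. There are countably many types.

A type defines a system. The spheres are the nonconstant components, and
$b$ gives the positions of all special points on all components. Special
points joined by a node or by a ghost tree must have the same image. At a
cluster this image must lie in $Y$, and each branch must have at least its
prescribed contact order. By~\eqref{eq:total}, the solutions are exactly
the parametrized balanced maps of that type.

\begin{lemma}\label{lem:dim}
For a type with $e$ edges, the expected complex dimension modulo
reparametrization is
$$
   d-e+\sum_C\bigl(r(C)-1\bigr).
$$
It equals $d$ if $e=0$, and it is at most $d-1$ if $e\ge1$.
\end{lemma}

\begin{proof}
The special points contribute $k+\ell+2e$, and the group $G^{e+1}$ removes
$3(e+1)$. If there are $N$ nonconstant components, the maps contribute
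$Nn+c_1(A)$. Matching removes $(N-1)n$, because $\Sigma$ is a tree. A
cluster imposes one condition on its image and $m(C)-r(C)$ conditions on
derivatives. Adding up and using~\eqref{eq:total} gives the formula.

A cluster with $r(C)\ge2$ contains a marked point, so it is not a node. It
is therefore a ghost tree attached by $r(C)$ edges, and different clusters
use different edges. Hence $\sum(r(C)-1)\le e-1$ whenever $e\ge1$.
\end{proof}

\begin{definition}
Put $E=\ell/D$. A structure $K\in\JJ_{\ell+1}(X,Y;J,\theta_1)$ belongs to
$\JJ^\reg_{\ell+1}$ if it is adapted and the following holds for all
$k\ge0$ and all $A$ with $\om(A)=E$. Every balanced $K$-holomorphic stable
map of class $A$ has a stable domain, and the systems of all types are cut
out transversally.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Take $J^*$ from Proposition~\ref{prop:three} and $K=K_P$ with
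$P\in\PP_\ell$ small. Then $K$ is adapted, it lies in
$\JJ_{\ell+1}(X,Y;J,\theta_1)$ by Lemma~\ref{lem:coh}, and all its values
satisfy Proposition~\ref{prop:three}(b).

We claim that no nonconstant component $S_\alpha$ of a balanced map
collapses when $(\Sigma,y_1,\dots,y_\ell)$ is stabilized. If it did,
$K\circ\zeta$ would be constant on $S_\alpha$, so $S_\alpha$ would meet
three clusters. Each of these contains some $y_i$. The three marked points
have distinct projections to $S_\alpha$, so $S_\alpha$ does not collapse.
This proves the claim. In particular the domain is stable.

Thus each nonconstant $S_\alpha$ is the centre of some triple $\iota$. Let
$U_\alpha$ consist of the points of $S_\alpha$ where
${\rm dist}(w_0^\iota,w_r^\iota)>\delta$ for all $r\ge1$, with the special
points, the critical points and $u_\alpha^{-1}(Y)$ removed. It is open and
nonempty. By (V), variations of $P_\iota$ produce all of
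$\Omega_c(U_\alpha)$. By Lemma~\ref{lem:coh}, they do not affect the other
nonconstant components. So all the systems are flexible, and
Proposition~\ref{prop:generic} shows that $\JJ_{\ell+1}^\reg$ is nonempty.

Now let $K$ be any element of $\JJ^\reg_{\ell+1}$. The domains are stable,
so $G^{e+1}$ acts freely and properly. Each type therefore gives a manifold
of the dimension in Lemma~\ref{lem:dim}. By Lemma~\ref{lem:clusters}(a),
$\MM_T(A,K;Y)$ is a disjoint union of such manifolds, indexed by the
classes of the components, and all their clusters have $r(C)=1$. Its
dimension is $2(d-e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
The linearized equations differ from complex linear ones by compact
operators. This orients $\MM_{k+\ell}(A,K;Y)$ in the usual way.

Take a sequence in this space with no convergent subsequence. By
Theorem~\ref{thm:Gromov}, a subsequence converges to a nodal
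$K$-holomorphic stable map, which is balanced by Lemma~\ref{lem:clusters}.
By Lemma~\ref{lem:dim}, such maps form countably many manifolds of
dimension at most $2d-2$. Their images under $\ev^k$ contain all the limits
in question.
\end{proof}

\section{Frames}\label{sec:frames}

Embed $X$ in some $\R^N$ and put $H:=L^2(S^2,\R^N)$. Let $v$ be a
nonconstant sphere that is holomorphic for some domain-dependent structure.
Since $dv$ is injective off a finite set, it maps the Lie algebra of $G$
isomorphically onto a space $V\subset H$ of smooth functions. Let $\pi_V$
be the orthogonal projection, and define
$$
   \Theta:G\times H\to V,\qquad\Theta(\phi,u):=\pi_V(u\circ\phi-v).
$$
Both $\Theta$ and $\|u\circ\phi-v\|^2$ are smooth on $G\times H$, because a
change of variables moves $\phi$ from $u$ onto smooth functions. The
derivative of $\Theta$ in $\phi$ at $(1,v)$ is invertible.

We can therefore choose a neighbourhood $O$ of $1\in G$ and an $\eps>0$
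such that $\Theta(\cdot,u)$ embeds $O$ in $V$ whenever $\|u-v\|^2<3\eps$.
We also arrange that the squared distance from $v$ to the constant maps is
at least $4\eps$. We call $v$, with these choices, a {\em template}.

\begin{definition}
A {\em $v$-frame} of $u\in H$ is an element $\phi\in G$ with
$\Theta(\phi,u)=0$ whose {\em size} $\|u\circ\phi-v\|^2/\eps$ is less than
$3$. It is {\em active} if its size is less than $1$.
\end{definition}

If $\phi$ is a frame of $u$, then $\psi^{-1}\phi$ is a frame of
$u\circ\psi$ of the same size. Constant maps have no frames.

\begin{lemma}\label{lem:frames}
(a) Distinct $v$-frames $\phi,\phi'$ of $u$ satisfy
$\phi^{-1}\phi'\notin O$. Each frame continues uniquely to nearby $u\in H$,
and the frame and its size depend smoothly on $u$.

(b) If continuous maps $u^\nu$ converge uniformly to $u$, then every
sequence of $v$-frames of $u^\nu$ of size at most $2$ has a subsequence
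converging to a frame of $u$.

(c) For every $C_0$ there is a bound on the number of $v$-frames of a
smooth map $u$ with $\int|du|^2\le C_0$.
\end{lemma}

\begin{proof}
(a) The map $\Theta(\cdot,u\circ\phi)$ embeds $O$. Apply the implicit
function theorem.

(b) If the frames $\phi^\nu$ leave every compact set, a subsequence
converges to a constant away from one point. Then $u^\nu\circ\phi^\nu$
tends to a constant in $H$, contrary to the choice of $\eps$.

(c) For a frame $\phi$, the map $u\circ\phi$ is at a definite distance from
the constants. The Sobolev-Poincar\'e inequality gives
$\int|d(u\circ\phi)|\ge c_0$, with $c_0>0$ depending only on the template.
Fix an integer $m>16\pi C_0/c_0^2$ and put $a:=c_0^2/(4mC_0)$. There is a
compact set $G_0=G_0^{-1}\subset G$ outside which every M\"obius map sends
the complement of some disc of area $a$ into a disc of area $a$.

Suppose that $\phi_1,\dots,\phi_m$ are frames with
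$\phi_i^{-1}\phi_j\notin G_0$ for $i\ne j$. For each $i$, remove $m-1$ such
discs from $S^2$ to obtain sets $\Omega_i$ whose images $\phi_i(\Omega_i)$
are disjoint. By the Cauchy-Schwarz inequality and conformal invariance of
the energy, the removed discs contribute at most $\sqrt{maC_0}=c_0/2$ to
$\int|d(u\circ\phi_i)|$. Hence
$$
   \int_{\phi_i(\Omega_i)}|du|^2
   =\int_{\Omega_i}|d(u\circ\phi_i)|^2\ge\frac{c_0^2}{16\pi}.
$$
The sum over $i$ exceeds $C_0$, which is impossible. So all frames lie in
fewer than $m$ translates $\phi_iG_0$. By (a), each translate contains a
bounded number of them.
\end{proof}

\section{Independence of the auxiliary data}\label{sec:indep}

Fix $A$ and $k\ge1$, and put $E:=\om(A)$. For $i=0,1$, let $(J_i,Y_i)$ be a
Donaldson pair of degree $D_i$, let $\ell_i=D_iE\ge3$, and let
$K_i\in\JJ^\reg_{\ell_i+1}$. Denote the two pseudocycles by $f_0$ and
$f_1$.

\begin{prop}\label{prop:count}
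For every smooth map $g:Q\to X^k$ from a closed oriented manifold of
dimension $2nk-2d$, the intersection numbers satisfy
$$
   \frac{f_0\cdot g}{\ell_0!}=\frac{f_1\cdot g}{\ell_1!}.
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:indep}, given
Proposition~\ref{prop:count}]
The group of cobordism classes of pseudocycles in $X^k$ is naturally
isomorphic to $H_*(X^k;\Z)$~\cite[Theorem~1.1]{Zi}. Every integral class
has a positive multiple that is represented by a smooth map from a closed
oriented manifold~\cite{Th}. Intersection numbers of pseudocycles are
cobordism invariants~\cite[Section~6.5]{MS}, so they agree with the
homological ones.

By Proposition~\ref{prop:count} and Poincar\'e duality, the class
$\ell_1![f_0]-\ell_0![f_1]$ is torsion, of order $r$ say. So $r\ell_1!$
disjoint copies of $f_0$ are cobordant to $r\ell_0!$ disjoint copies of
$f_1$. Disjoint copies form a covering. Dividing by $r\ell_0!\ell_1!$ gives
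the theorem.
\end{proof}

{\bf The path. }
We use one chart for $\JJ$ from Section~\ref{sec:nodal} throughout. Put
$B:=\bar\MM_{\ell_0+1}\times\bar\MM_{\ell_1+1}$. Join $K_0$ by a segment to
one of its own values, do the same for $K_1$, and join the two values.
After reparametrization this is a smooth path $K_t:B\to\JJ$, $t\in[0,1]$,
such that:
\begin{itemize}
\item for $t\le\frac13$, $K_t$ depends only on the first factor and agrees
with $K_0$ along $Y_0$;
\item for $\frac14\le t\le\frac34$, $K_t$ is constant on $B$;
\item for $t\ge\frac23$, $K_t$ depends only on the second factor and agrees
with $K_1$ along $Y_1$.
\end{itemize}

For an integer $M$ to be chosen, let $\PP$ consist of the tuples
$(P_1,\dots,P_M)$ of perturbations parametrized by
$(t,w)\in[0,1]\times S^2$ that vanish for $t=0,1$, along $Y_0$ for
$t\le\frac13$, and along $Y_1$ for $t\ge\frac23$. We use domain-dependent
structures of the form
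\begin{equation}\label{eq:K}
   K_t\bigl(\zeta(z)\bigr)
   +\sum_{\lambda=1}^M\beta_\lambda\,P_\lambda\bigl(t,w_\lambda(z)\bigr),
   \qquad\beta_\lambda\in[0,1].
\end{equation}
They are adapted to $Y_0$ for $t\le\frac13$ and to $Y_1$ for $t\ge\frac23$.

Let $\CC(P)$ be the set of nonconstant spheres of area at most $E$ that are
holomorphic for some structure~\eqref{eq:K}. Here each
$w_\lambda:S^2\to S^2$ may be any M\"obius or constant map, and
$\zeta:S^2\to B$ may be any holomorphic map whose area is at most the
larger of the areas of the fibres of
$\bar\MM_{\ell_i+1}\to\bar\MM_{\ell_i}$. The set $\CC(0)$ does not depend
on $M$.

\begin{lemma}\label{lem:cover}
There are finitely many templates and an integer $M$ with the following
property. For all sufficiently small $P\in\PP$, every sphere in $\CC(P)$
has at most $M$ frames for these templates, and at least one of them is
active.
\end{lemma}

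\begin{proof}
Let $P^\nu\to0$ and $u^\nu\in\CC(P^\nu)$. Apply Theorem~\ref{thm:Gromov}
with $B\times(S^2)^M$, and pick a component on which the limit is
nonconstant in $X$. This shows:
\begin{itemize}
\item[($*$)] after reparametrization, a subsequence of $u^\nu$ converges in
$H$ to an element of $\CC(0)$.
\end{itemize}
For $v\in\CC(0)$, the maps with an active $v$-frame form an open
$G$-invariant subset of $H$ that contains $v$. Countably many of these sets
cover $\CC(0)$. Finitely many suffice, since otherwise we could choose
$u^\nu\in\CC(0)$ outside the first $\nu$ of them and contradict~($*$). Fix
the corresponding templates.

The structures in a small $C^0$-neighbourhood of the values of the path are
uniformly tamed. So spheres of area at most $E$ that are holomorphic for
them have uniformly bounded energy, and Lemma~\ref{lem:frames}(c) provides
$M$. With this $M$, a second use of~($*$) shows that the same finitely many
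open sets cover $\CC(P)$ for all small $P$.
\end{proof}

{\bf Labelled solutions. }
From now on, frames are taken with respect to these templates, and frames
for different templates count as different. We consider three families of
stable maps of class $A$:
\begin{itemize}
\item for $t\in[0,\frac13)$, maps with $k+\ell_0$ marked points that are
balanced with respect to $Y_0$;
\item for $t\in(\frac14,\frac34)$, maps with $k$ marked points (we put
$Y=\emptyset$ and $\ell=0$);
\item for $t\in(\frac23,1]$, maps with $k+\ell_1$ marked points that are
balanced with respect to $Y_1$.
\end{itemize}
The points $y_i$ define $\zeta:\Sigma\to B$, which we take to be constant
in any unused factor.

A {\em labelling} assigns distinct labels from $\{1,\dots,M\}$ to some of
the frames of the components, in such a way that every nonconstant
component has an active labelled frame. Fix a smooth function
$\beta:[0,3)\to[0,1]$ that is positive exactly on $[0,1)$. If a frame
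$\phi$ of $u_\alpha$ has label $\lambda$, let $\beta_\lambda$ be the value
of $\beta$ at its size. Let $w_\lambda:\Sigma\to S^2$ be the continuous map
that equals $\phi^{-1}$ on $S_\alpha$ and is constant on the other
components. For unused labels put $\beta_\lambda=0$.

A {\em labelled solution} is a map from one of the three families, with a
labelling, that is holomorphic for the resulting structure~\eqref{eq:K}.
This notion is invariant under reparametrization. The group $G^{e+1}$ acts
freely and properly on labelled solutions, because each component has a
labelled frame or three special points. We always divide by this action.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
{\em Step 1: transversality.}
Fix a type and the labels used, together with their components and
templates. By Lemma~\ref{lem:frames}(a), the labelled frames and their
sizes are locally smooth functions of $u_\alpha\in H$. So the labelled
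solutions with $0<t<1$ are described by countably many systems of the
second kind in Proposition~\ref{prop:generic}, with $t$ as part of $b$.

These systems are flexible. Let $U_\alpha$ be the complement of the special
points and the critical points. Remove also $u_\alpha^{-1}(Y_0)$ if
$t\le\frac13$, and $u_\alpha^{-1}(Y_1)$ if $t\ge\frac23$. The complement of
$U_\alpha$ is finite. Let $\lambda$ label an active frame of $u_\alpha$. By
(V), variations of $P_\lambda$ with $w$-support in $w_\lambda(U_\alpha)$
produce all of $\Omega_c(U_\alpha)$. They do not affect the other
components, which $w_\lambda$ maps to the images of the nodes of
$S_\alpha$.

Choose $P$ as in Proposition~\ref{prop:generic}, small enough for
Lemma~\ref{lem:cover}. By Lemma~\ref{lem:dim}, for $0<t<1$ the smooth
labelled solutions form manifolds of dimension $2d+1$, and the nodal ones
form manifolds of dimension at most $2d-1$. At $t=i\in\{0,1\}$ the
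perturbation vanishes and the underlying map is a balanced
$K_i$-holomorphic map. Since $K_i$ is regular, the smooth solutions at
these times form a boundary, and the nodal ones evaluate into a set of
dimension at most $2d-2$.

Perturb $g$ so that it is transverse to all these evaluation maps. Then no
nodal labelled solution evaluates into $g(Q)$. Let $\NN$ be the set of
pairs consisting of a smooth labelled solution, from any of the three
families, and a point $q\in Q$ with $\ev^k=g(q)$. It is a $1$-manifold with
boundary at $t=0,1$.

We orient $\NN$ as in the proof of Theorem~\ref{thm:pseudo}; the dependence
on frames only adds an operator of finite rank. Labelling an inactive frame
changes neither the equation nor the orientation. Where the families
overlap, forgetting the points $y_i$ preserves the orientation, because
intersections with the hypersurface are positive.

{\em Step 2: choice of a threshold.}
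Choose $c\in(1,2)$ that is a regular value for the sizes of all labelled
frames, as functions on $\NN$, and is not the size of a frame over $\p\NN$.
Then $c$ is also a regular value for unlabelled frames. Indeed, a frame of
size $c$ is inactive, and by Lemma~\ref{lem:cover} a label is always
available for it.

Call a point of $\NN$ a {\em wall} if it has a frame of size exactly $c$.
Walls are isolated, by Lemma~\ref{lem:frames}(a) and (b). Choose
$\tau_0\in(\frac14,\frac13)$ and $\tau_1\in(\frac23,\frac34)$ that are
regular values of $t$ on $\NN$ and are not the times of walls.

Let $\Sc\subset\NN$ be the set where every frame of size less than $c$ is
labelled and no frame of size greater than $c$ is labelled. We restrict $t$
to $[0,\tau_0]$, $[\tau_0,\tau_1]$ and $[\tau_1,1]$ in the three families
respectively.

{\em Step 3: $\Sc$ is compact.}
Take a sequence in $\Sc$. After passing to a subsequence, the family, the
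labels used and their templates are fixed, and $t^\nu$, $q^\nu$ and the
$\beta^\nu_\lambda$ converge. Apply Theorem~\ref{thm:Gromov} to the maps
$(\zeta^\nu,(w_\lambda^\nu),u^\nu)$. We obtain a limit
$(\zeta,(w_\lambda),u)$, with $u$ holomorphic for~\eqref{eq:K}.

Each $w_\lambda$ has degree one on exactly one component $S_\alpha$ and is
constant on the others. Put $\phi:=(w_\lambda|_{S_\alpha})^{-1}$. Then
$(w_\lambda^\nu\circ\psi^\nu_\alpha)^{-1}\to\phi$ in $G$, and
$u^\nu\circ\psi^\nu_\alpha\to u_\alpha$ in $H$ by bounded convergence. So
$\phi$ is a frame of $u_\alpha$ of size at most $c$, and the value of
$\beta$ at its size is $\beta_\lambda$. In particular $u_\alpha$ is
nonconstant. By Lemma~\ref{lem:frames}(a), different labels give different
frames.

It follows that all $w_\lambda$ are constant on the ghosts of $u$. A
component on which $\zeta$ is nonconstant has three special points, so $u$
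is stable as a map to $X$. In the first and third families it is balanced,
by Lemma~\ref{lem:clusters}(b).

Conversely, a frame of $u_\alpha$ of size less than $c$ continues to frames
of $u^\nu\circ\psi_\alpha^\nu$ of size less than $c$. These are labelled,
by the same $\lambda$ along a subsequence, so the given frame is the limit
frame with label $\lambda$. Every nonconstant $u_\alpha$ lies in $\CC(P)$,
so by Lemma~\ref{lem:cover} it has an active frame, and this frame is
labelled.

Thus the limit is a labelled solution that evaluates into $g(Q)$. By Step~1
it is smooth. Hence the convergence is smooth and the limit lies in $\Sc$.

{\em Step 4: counting.}
The compact set $\Sc$ contains finitely many walls. Away from the walls and
the times $\tau_0,\tau_1$, it is open in $\NN$ by
Lemma~\ref{lem:frames}(a) and (b). So $\Sc$ is a finite union of oriented
arcs, circles and points. Give an arc with $m$ labelled frames the weight
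$$
   \frac{(M-m)!}{\ell!},
$$
where $\ell$ is $\ell_0$, $0$ or $\ell_1$ according to the family. The
signed weighted count of the ends of all arcs is zero. We evaluate this
count.

{\em Walls.} Group the ends at walls according to the point $b\in\NN$
obtained by erasing the labels on frames of size $c$. Suppose that $b$ has
$m$ labelled frames. On one side of $b$ in $\NN$, some number $p\ge0$ of
the frames of size $c$ become smaller than $c$, and the rest become larger.
The arcs of $\Sc$ over that side correspond to the labellings of these $p$
frames. Their total weight is
$$
   \frac{(M-m)!}{(M-m-p)!}\cdot\frac{(M-m-p)!}{\ell!}
   =\frac{(M-m)!}{\ell!}.
$$
This does not depend on $p$, so the two sides of $b$ cancel.

{\em The times $\tau_0$ and $\tau_1$.} Consider a point of $\Sc$ in the
middle family at $t=\tau_0$. We claim that $u$ is transverse to $Y_0$ and
maps no $x_i$ to $Y_0$. Otherwise, attach a ghost at each offending point.
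Place on it as many points $y_j$ as the contact order, together with $x_i$
if the point was $x_i$, and mark the remaining points of $u^{-1}(Y_0)$.
Since $K_{\tau_0}$ is constant on $B$, the result is a nodal labelled
solution of the first family that evaluates into $g(Q)$. This contradicts
Step~1.

So the point has exactly $\ell_0!$ lifts to the first family, one for each
ordering of $u^{-1}(Y_0)$. Their ends cancel its end. The same argument
applies at $\tau_1$.

{\em The times $0$ and $1$.} An intersection point of $f_i$ with $g$ has
some number $m$ of frames of size less than $c$, and by
Lemma~\ref{lem:cover} one of them is active. It gives $M!/(M-m)!$ ends,
each of weight $(M-m)!/\ell_i!$. Up to an overall sign, the whole count is
therefore
$$
   M!\left(\frac{f_1\cdot g}{\ell_1!}-\frac{f_0\cdot g}{\ell_0!}\right).
$$
Since the count is zero, this proves Proposition~\ref{prop:count}, and with
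it Theorem~\ref{thm:indep}.
\end{proof}

\begin{remark}
This section uses only three properties of $K_i$. It is adapted, the top
stratum is cut out transversally, and the nodal balanced maps evaluate into
a set of dimension at most $2d-2$. So Theorem~\ref{thm:indep} holds for
every perturbation with these properties, however it was constructed.
\end{remark}

\end{document}
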